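\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{The Distance Between Any Two Products of Gaussian Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cb}{c_{\square}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\allowdisplaybreaks

\begin{document}
\maketitle

\begin{abstract}
Consider a normalized product $G_1\cdots G_r$ of independent standard Gaussian matrices with outer dimensions $p,q$ and inner dimensions $d_1,\dots,d_{r-1}$. Li and Woodruff bounded its total variation distance to a single Gaussian matrix. We determine the distance between \emph{any two} such products, with no assumption on the dimensions, up to a factor depending only on the number of matrices. When the inner dimensions are at least $2\max\{p,q\}$, the answer is $\min\{1,\sum_{k<r}(pq)^{(k+1)/2}|s_k-s_k'|\}$, where $s_k=\sum_i d_i^{-k}$ and $s_k'$ is the same sum for the second product. The transition to a Gaussian matrix is therefore the first of infinitely many, which for $p=q$ occur at inner dimensions $p^2,p^{3/2},p^{4/3},\dots$. We also prove matching bounds for wide products with constants independent of the number of matrices. A special case closes the gap between the two bounds of Li and Woodruff.
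\end{abstract}

\section{Introduction}

A product of independent Gaussian matrices describes a Gaussian sketch of Gaussian data, a wireless channel with several layers of scatterers, and a deep linear network at initialization. In each case one sees the product but not its factors, and it is natural to ask what the product reveals about their number and sizes.

Fix $d_0=p$ and $d_r=q$. For a list $\bd=(d_1,\dots,d_{r-1})$ of positive integers, let
\[
A_{\bd}=(d_1\cdots d_{r-1})^{-1/2}\,G_1G_2\cdots G_r,
\]
where the $G_i$ are independent $d_{i-1}\times d_i$ matrices with i.i.d.\ $N(0,1)$ entries. We call $r$ the depth. The empty list gives a standard $p\times q$ Gaussian matrix $G$. Assuming $d_i\ge\max\{p,q\}$ and $d_1=d_{r-1}$, Li and Woodruff \cite{LW} proved that
\begin{equation}\label{eq:LW}
\begin{aligned}
d_{TV}(A_\bd,G)&\le C\sum_i\sqrt{pq/d_i},\\
d_{TV}(A_\bd,G)&\ge \frac23\quad\text{if}\quad \sum_i\frac1{d_i}\ge\frac{C^r}{\max\{p,q\}^{1/2}\min\{p,q\}^{3/2}}.
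\end{aligned}
\end{equation}
The two thresholds agree when $p\asymp q$ and $r$ is bounded.

For $r=2$ the product is an off-diagonal block of a Wishart matrix. The work of Brennan, Bresler and Huang \cite{BBH} on bipartite masks places the transition for this case at $d_1\asymp pq$, where $4$-cycles become detectable. For fixed depth and fixed outer dimensions, Celli and Peccati \cite{CP} obtain total variation rates of order $1/\min_id_i$ for Gaussian neural networks. When the depth grows, Hanin and Nica \cite{HN} identify $\sum_i1/d_i$ as the parameter governing the image of a single vector, and Bassetti, Ladelli and Rotondo \cite{BLR} find the non-Gaussian weak limit for fixed $p,q$. For a single Wishart matrix, Ch\'etelat and Wells \cite{CW} discovered a countable sequence of transitions beyond the Gaussian regime.

A comparison with $G$ says nothing more about $A_\bd$ once the distance is close to $1$. We therefore study a more general question.
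\begin{center}
\emph{How far apart are $A_\bd$ and $A_{\bd'}$, for two arbitrary lists $\bd$ and $\bd'$?}
\end{center}

\subsection{Our Results}

Let $m(\bd)\le n(\bd)$ be the two smallest entries of $(p,d_1,\dots,d_{r-1},q)$, counted with multiplicity. The rank of $A_\bd$ is $m(\bd)$ almost surely, so the distance is $1$ when $m(\bd)\ne m(\bd')$. In every other case it is governed by the function
\[
F(z)=\sum_i\log\Big(1+\frac z{d_i}\Big)-\sum_i\log\Big(1+\frac z{d_i'}\Big).
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $A_\bd$ and $A_{\bd'}$ be $p\times q$ products of depth at most $r$ with $m(\bd)=m(\bd')=m$. Put
\[
\rho=\sqrt{m\cdot\max\{n(\bd),n(\bd')\}},\qquad \Delta=\int_{1-m}^{\rho}|F(z)|\,dz .
\]
There are constants $c_r,C_r>0$, depending only on $r$, such that
\begin{enumerate}[(a)]
\item $d_{TV}(A_\bd,A_{\bd'})\le C_r\Delta$;
\item $d_{TV}(A_\bd,A_{\bd'})\ge c_r\min\{1,\Delta\}$.
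\end{enumerate}
\end{theorem}

By transposition we assume from now on that $p\le q$. Write $s_k=\sum_id_i^{-k}$ and $s_k'=\sum_i(d_i')^{-k}$.

\begin{corollary}\label{cor:power}
If both products have depth at most $r$ and all $d_i,d_i'\ge\max\{q,2p\}$, then
\[
d_{TV}(A_\bd,A_{\bd'})\asymp_r\min\Big\{1,\ \sum_{k=1}^{r-1}(pq)^{(k+1)/2}\,|s_k-s_k'|\Big\}.
\]
\end{corollary}

Any term of this sum can be the leading one. Following Prouhet, split $\{0,\dots,2^k-1\}$ into sets $U$ and $V$ according to the parity of the binary digit sum, with $0\in U$. Their power sums agree in degrees below $k$ and differ in degree $k$. Let $d\ge2^{k+1}q$ be a multiple of $(2^k)!$, and take $\bd=(d/u)_{u\in U\setminus\{0\}}$ and $\bd'=(d/v)_{v\in V}$. Then
\[
d_{TV}(A_\bd,A_{\bd'})\asymp_k\min\{1,(pq)^{(k+1)/2}/d^k\}.
\]
For $p=q$ this gives a transition at $d\asymp p^{1+1/k}$ for every $k\ge1$. The case $k=1$ is the comparison with a Gaussian matrix.

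For nearly square factors the power sums give the wrong answer, and the integral is needed. For example, let $p=q$ and $1\le\nu\le p$, and compare $\bd=(p+\nu,p+\nu)$ with $\bd'=(p+\nu-1,p+\nu+1)$. Theorem~\ref{thm:main} gives a distance of order $1/\nu$, however large $p$ is, whereas the sum in Corollary~\ref{cor:power} has order $1/p$.

The constant $c_r$ must depend on $r$. Indeed, if all dimensions equal $1$ and the depths are $r-1$ and $r$, then $\Delta$ is a fixed positive number, while the distance tends to $0$ by the local limit theorem. Our second result accounts for this smoothing by many factors. Its constants do not depend on the depth.

\begin{theorem}\label{thm:deep}
Let the two depths be arbitrary, let all $d_i,d_i'\ge2p$, and fix an integer $K\ge1$. Put $s=1/q+\min\{s_1,s_1'\}$, $\eta=\sqrt{p/s}$, and
\[
\Delta_K=\eta\sum_{k=1}^K(p+\eta)^k|s_k-s_k'|,\qquad R_K=(pq)^{K/2+1}(s_{K+1}+s_{K+1}').
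\]
There are constants $c_K,C_K>0$, depending only on $K$, such that
\begin{enumerate}[(a)]
\item $d_{TV}(A_\bd,A_{\bd'})\le C_K(\Delta_K+R_K)$;
\item if $\Delta_K\ge C_KR_K$, and either $s\le2$ or $p\ge2K+2$, then $d_{TV}(A_\bd,A_{\bd'})\ge c_K\min\{1,\Delta_K\}$.
\end{enumerate}
\end{theorem}

Suppose that all inner dimensions are at least $d\ge(pq)^{1/2+\varepsilon}$ and that the depths are polynomial in $d$. Then $R_K$ is smaller than any given power of $1/d$ once $K$ is large. Here are two consequences of the theorem.
\begin{itemize}
\item Every product, of any depth, is within $C(pq)^{3/2}s_1^2$ of the product of \emph{two} matrices with inner dimension $\lceil1/s_1\rceil$. (Take $K=1$; the bound is trivial if some $d_i<2p$.) By Corollary~\ref{cor:power}, this order is attained by $\bd=(d,d)$.
\item Let $p=q$ and $d\ge Cp^{3/2}$. Compare $d$ inner dimensions equal to $d$ with $2d$ inner dimensions equal to $2d$. Taking $K=2$ shows that the distance has order $\min\{1,p^{5/2}/d\}$.
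\end{itemize}

When $\bd'$ is empty the side conditions can be dropped, and we obtain the following strengthening of both parts of \eqref{eq:LW}.

\begin{corollary}\label{cor:gauss}
Let $\tau=pq\sum_i1/d_i>0$. For all dimensions and all depths, with absolute constants,
\[
d_{TV}(A_\bd,G)\asymp\min\{1,\tau\}\qquad\text{and}\qquad d_{TV}(A_\bd,G)\ge1-C\tau^{-1/12}.
\]
\end{corollary}

For general pairs of unbounded depth outside the conditions of Theorem~\ref{thm:deep}(b), we do not obtain matching bounds.

\subsection{Our Techniques}

\subparagraph{Upper Bound.}
The proof in \cite{LW} removes the factors one at a time, so it cannot see cancellation between them. We treat the reciprocal dimensions as real parameters, move them together, and bound the Fisher information of the motion. The singular value law of a product is a convolution of Wishart laws, and this convolution is commutative (see \cite{IK,KK}). We use this to transfer the derivatives of all the factors onto one factor, where they can cancel. The resulting score is encoded by a rational function $h$ of one variable. We compute its norm exactly in the Laguerre basis and bound it by $\int|h|$.

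We then need a route from $\bd$ to $\bd'$ that preserves the cancellation, which a straight line does not do in general. A sign-counting argument, of the kind used in total positivity \cite{Karlin}, shows that there is always a direction in which $|F(z)|$ does not increase, to first order, for almost all $z$ at once. This is related to Kostov's theorem \cite{Kostov} that nearby real-rooted polynomials are joined by short paths of real-rooted polynomials. For unbounded depth, we also express the score through Casimir operators and spread their derivatives over many factors.

\subparagraph{Lower Bound.}
We use two families of statistics with explicit means. The spherical averages of $(u^TXu)^k$, where $X$ is the Gram matrix, measure $F$ on $[0,\rho]$. Ratios of leading minors of $X$ measure $F$ on $[1-m,0]$, one scale at a time. A residue argument, which uses that the dimensions are integers, sums these scales without a logarithmic loss. Our upper bounds hold for the Hellinger distance, and this lets us turn fourth moment estimates into lower bounds that are linear in $\Delta$.

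\section{Preliminaries}

\subparagraph{Notation.}
Constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ may depend on $r$ in arguments for bounded depth, and on $K$ in arguments for arbitrary depth. For laws with densities $f,g$, the Hellinger distance is $d_H=\|\sqrt f-\sqrt g\|_2$. It satisfies $d_{TV}\le d_H\le\sqrt2$. We write $\psi=\Gamma'/\Gamma$.

\subparagraph{Wishart Convolutions.}
Call a function or measure on positive definite $m\times m$ matrices \emph{invariant} if orthogonal conjugation preserves it. For invariant finite signed measures, let $\mu*\nu$ be the image of $\mu\otimes\nu$ under $(X,Y)\mapsto X^{1/2}YX^{1/2}$. Through the map $g\mapsto gg^T$, this is the convolution of $O(m)$-bi-invariant measures on $GL_m(\R)$. It is commutative, because transposition fixes every such measure and reverses products.

For real $n>m-1$, let $\omega_{1/n}$ be the law of $W/n$, where $W$ is a standard $m\times m$ Wishart matrix with $n$ degrees of freedom. Let $\omega_0$ be the point mass at the identity. For $x\in[0,1/m]^N$ put
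\[
\mu_x=\omega_{x_1}*\cdots*\omega_{x_N},\qquad P_x(z)=\prod_i(1+x_iz),\qquad s(x)=\sum_ix_i,
\]
and write $\E_x$ for expectation under $\mu_x$. The next lemma is standard; compare \cite{IK,Newman,BLR}.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}[(a)]
\item Delete one copy of $m=m(\bd)$ from $(p,d_1,\dots,d_{r-1},q)$, and let $a$ list the reciprocals of the other entries. The nonzero eigenvalues of $\frac m{pq}A_\bd A_\bd^T$ are distributed as the eigenvalues of $X\sim\mu_a$.
\item Let $X\sim\mu_x$. For $0\le j<m$, let $Y_j$ be the ratio of the leading principal minors of $X$ of orders $j+1$ and $j$. The $Y_j$ are independent, and $Y_j$ is distributed as a product of independent variables $x_i\chi^2_{1/x_i-j}$, over $x_i\neq0$. In particular $\E_xY_j=P_x(-j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Cut the product at the deleted dimension as $LR$. If $B$ has $m$ rows and $G$ is an independent Gaussian matrix, then $BG$ has the law of $(BB^T)^{1/2}G'$, with $G'$ Gaussian. By induction, $L^TL$ and $RR^T$ have laws that are convolutions of Wishart laws, with the dimensions on the two sides of the cut as degrees of freedom. The nonzero eigenvalues of $LRR^TL^T$ are those of $(L^TL)^{1/2}RR^T(L^TL)^{1/2}$. The normalization follows from $\prod_ia_i=m/(pq\prod_id_i)$.

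(b) The lower triangular Cholesky factor of $X$ is distributed as the product of those of the individual Wishart matrices. Apply Bartlett's decomposition to each.
\end{proof}

Let $a$ and $b$ be the lists associated with $\bd$ and $\bd'$, padded with zeros to a common length. Given its singular values, $A_\bd$ has a law that does not depend on $\bd$. The same holds for $X$ given its eigenvalues. Hence
\[
d_{TV}(A_\bd,A_{\bd'})=d_{TV}(\mu_a,\mu_b),\qquad\text{and also}\qquad F=\log(P_a/P_b).
\]

\subparagraph{Zonal Polynomials.}
All partitions have at most $m$ rows. The box $\square$ in row $i$ and column $j$ has \emph{content} $\cb=2(j-1)-(i-1)\ge1-m$. Put $[t]_\kappa=\prod_{\square\in\kappa}(t+\cb)$. Let $C_\kappa$ be the zonal polynomials, normalized by $\sum_{|\kappa|=k}C_\kappa(X)=(\tr X)^k$, and set
\[
Z_\kappa=\frac{C_\kappa}{C_\kappa(I)},\qquad w_\kappa=\frac{C_\kappa(I)}{2^{|\kappa|}|\kappa|!}\in(0,m^{|\kappa|}].
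\]
The $Z_\kappa$ are homogeneous and form a basis of the invariant polynomials. Generalized binomial coefficients are defined by $Z_\kappa(I+X)=\sum_\sigma\binom\kappa\sigma Z_\sigma(X)$. We use the following facts. For (a)--(c) see \cite[Chapter 7]{Muirhead}, and for (d) see \cite[Chapters VI and VII]{Macdonald}.

\begin{lemma}\label{lem:zonal}
\begin{enumerate}[(a)]
\item $\int Z_\kappa\,d(\mu*\nu)=\int Z_\kappa\,d\mu\int Z_\kappa\,d\nu$. If $W$ is Wishart with $n$ degrees of freedom, where $n>m-1$ or $n$ is a positive integer, then $\E Z_\kappa(W)=[n]_\kappa$. Thus $\E_xZ_\kappa=\prod_{\square\in\kappa}P_x(\cb)$.
\item For $n>m-1$, the Laguerre polynomials $L_\kappa(X)=\sum_\sigma(-1)^{|\sigma|}\binom\kappa\sigma Z_\sigma(nX)/[n]_\sigma$ form an orthogonal basis of the invariant functions in $L^2(\omega_{1/n})$. Their squared norms are $1/(w_\kappa[n]_\kappa)$.
\item If $B$ has the matrix beta law with parameters $u/2$ and $(t-u)/2$, then $\E Z_\kappa(B)=[u]_\kappa/[t]_\kappa$. Expanding $\E Z_\kappa(I-B)$ therefore gives the rational identity
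\[
\sum_\sigma(-1)^{|\sigma|}\binom\kappa\sigma\frac{[u]_\sigma}{[t]_\sigma}=\frac{[t-u]_\kappa}{[t]_\kappa}.
\]
\item $Z_{(k)}(X)$ is the average of $(u^TXu)^k$ over unit vectors $u$. By Pieri's rule, $Z_\kappa Z_{(k)}$ is a nonnegative combination of polynomials $Z_\lambda$ in which $\lambda$ has at most one more row than $\kappa$.
\end{enumerate}
\end{lemma}

\subparagraph{Useful Inequalities.}
The first is the equivalence of norms on polynomials of bounded degree. Its discrete form follows from Lagrange interpolation on disjoint, equally spaced $(K+1)$-tuples.

\begin{lemma}\label{lem:poly}
Let $T=\sum_{k\le K}T_kz^k$, and let $J\subset[-\Lambda t,\Lambda t]$ be an interval of length at least $t/\Lambda$. With constants depending only on $K$ and $\Lambda$,
\[
\sum_k|T_k|t^k\asymp\max_{z\in\mathbb C,\,|z|\le t}|T(z)|\asymp\frac1t\int_J|T|.
\]
The last expression may be replaced by the average of $|T|$ over an arithmetic progression with at least $K+1$ terms that runs from one end of $J$ to the other.
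\end{lemma}

For a random $m\times m$ matrix put $\norm X_u=(\frac1m\E\tr(X^TX)^{u/2})^{1/u}$. These norms satisfy H\"older's inequality.

\begin{lemma}[{\cite{RX}, \cite[Proposition 4.3]{HNTW}}]\label{lem:smooth}
If $u\ge2$ and $\E[Y\mid X]=0$, then $\norm{X+Y}_u^2\le\norm X_u^2+(u-1)\norm Y_u^2$.
\end{lemma}

\section{Upper Bound}\label{sec:upper}

\subsection{Calculation of the Score}

For a nonempty partition $\kappa$, let $\gamma_\kappa$ be the product of the contents of all boxes other than $(1,1)$. If $\gamma_\kappa\ne0$, then $\kappa$ omits the box $(3,2)$, so its contents are distinct. In that case let $h[\kappa]$ denote the divided difference of a function $h$ at these $|\kappa|$ points. Define
\begin{equation}\label{eq:norm}
\norm h_{(n)}^2=\sum_{\kappa:\,\gamma_\kappa\ne0}w_\kappa\gamma_\kappa^2\,[n]_\kappa\,h[\kappa]^2,\qquad n>m-1.
\end{equation}
This quantity increases with $n$.

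\begin{lemma}\label{lem:score}
If $\norm h_{(n)}<\infty$, there is a unique invariant function $S_h\in L^2(\omega_{1/n})$ such that
\begin{equation}\label{eq:score}
\int Z_\kappa S_h\,d\omega_{1/n}=\Big(\sum_{\square\in\kappa}h(\cb)\Big)\int Z_\kappa\,d\omega_{1/n}\qquad\text{for all }\kappa.
\end{equation}
It has mean zero and $L^2$ norm $\norm h_{(n)}$.
\end{lemma}
\begin{proof}
Condition \eqref{eq:score} says that $\int L_\kappa S_h\,d\omega_{1/n}$ equals
\[
\hat h(\kappa)=\sum_\sigma(-1)^{|\sigma|}\binom\kappa\sigma\sum_{\square\in\sigma}h(\cb).
\]
By Lemma~\ref{lem:zonal}(b), it suffices to show for nonempty $\kappa$ that $\hat h(\kappa)=(-1)^{|\kappa|}\gamma_\kappa h[\kappa]$, read as $0$ when $\gamma_\kappa=0$. Let $h=1/(z+t)$. Differentiating Lemma~\ref{lem:zonal}(c) in $u$ at $u=t$ gives $\hat h(\kappa)=-\gamma_\kappa/[t]_\kappa$, while $h[\kappa]=(-1)^{|\kappa|-1}/[t]_\kappa$. So the identity holds for these $h$. Both sides are linear in finitely many values of $h$, and the functions $1/(z+t)$ with $t>m$ span all functions on a finite set of contents. The identity follows for every $h$.
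\end{proof}

The main estimate for this norm is proved in Appendix~\ref{app:norm}.

\begin{proposition}\label{prop:norm}
Let $n\ge m$ and $x\in[0,1/n]^r$, and let $h=T/P_x$, where $T$ is a real polynomial of degree at most $r$. Then
\[
\norm h_{(n)}\le C_r\int_{1-m}^{\sqrt{mn}}|h(z)|\,dz .
\]
\end{proposition}

Let $x\in(0,1/m]^N$, labelled so that $x_1=1/n$ is the largest coordinate. Consider the signed measure
\begin{equation}\label{eq:signed}
(S_h\,\omega_{x_1})*\omega_{x_2}*\cdots*\omega_{x_N}.
\end{equation}
Its density with respect to $\mu_x$ is a conditional expectation of $S_h$. Let $\cI_x(h)$ be the norm of this density in $L^2(\mu_x)$. Then $\cI_x$ is a seminorm, and
\begin{equation}\label{eq:contract}
\cI_x(h)\le\norm h_{(n)}.
\end{equation}
For $v\in\R^N$ put
\[
h_{x,v}(z)=\partial_v\log P_x(z)=\sum_i\frac{v_iz}{1+x_iz}.
\]

\begin{lemma}\label{lem:derivative}
The derivative $\partial_v\mu_x$ is the measure \eqref{eq:signed} with $h=h_{x,v}$. Consequently, if $x$ and $x+tv$ lie in $(0,1/m]^N$, then
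\[
d_H(\mu_x,\mu_{x+tv})\le\int_0^t\cI_{x+uv}(h_{x+uv,v})\,du .
\]
\end{lemma}
\begin{proof}
The explicit Wishart density shows that $\omega_{x_i}$ is continuously differentiable in $x_i$ in $L^1$, and that its derivative $\omega_{x_i}'$ integrates $e^{\varepsilon\tr X}$ for small $\varepsilon$. Let $h_i=z/(1+x_iz)$. This function has finite norm by Proposition~\ref{prop:norm}. We claim that
\[
\omega_{x_1}'=S_{h_1}\omega_{x_1},\qquad \omega_{x_1}*\omega_{x_i}'=(S_{h_i}\omega_{x_1})*\omega_{x_i}.
\]
By Lemma~\ref{lem:zonal}(a) and \eqref{eq:score}, the two sides of each identity agree on every $Z_\kappa$. Their bi-invariant lifts to $\R^{m\times m}$ therefore agree on all polynomials. The lifts have exponential moments, since $\sqrt{\tr(XY)}\le(\tr X+\tr Y)/2$. Hence they are equal.

The product rule and commutativity give the first assertion. For the second, let $f_u$ be the density of $\mu_{x+uv}$, and apply Minkowski's inequality to $|\sqrt{f_t}-\sqrt{f_0}|\le\int_0^t|\partial_uf_u|/\sqrt{f_u}\,du$.
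\end{proof}

\subsection{Choice of the Path}

Fix an interval $J=[z_-,z_+]$ with $1-m\le z_-\le0<z_+$.

\begin{lemma}\label{lem:direction}
Let $x\ne b$ be nondecreasing lists in $(0,1/m]^N$. There is $v\ne0$ such that every nonzero $v_i$ satisfies $v_i(b_i-x_i)>0$, and
\[
h_{x,v}(z)\,\log\frac{P_b(z)}{P_x(z)}\ge0\qquad\text{for all }z\in J.
\]
\end{lemma}
\begin{proof}
Put $\xi(t)=\#\{i:b_i>t\}-\#\{i:x_i>t\}$. Then
\[
\log\frac{P_b(z)}{P_x(z)}=zE(z),\qquad E(z)=\int_0^{1/m}\frac{\xi(t)}{1+tz}\,dt .
\]
The function $E$ is analytic near $J$ and not identically zero. Let $z_1<\dots<z_j$ be its sign changes in the interior of $J$. Choose $\epsilon=\pm1$ so that $\epsilon E(z)\prod_{i=1}^j(z-z_i)\ge0$ on $J$.

We claim that there are $t_0<\dots<t_j$ with $\epsilon(-1)^l\xi(t_l)>0$ for all $l$. Suppose not. Divide the support of $\epsilon\xi$ into maximal runs of one sign. There are then at most $j$ runs from the first positive run onward. Placing a root at the left end of each of these gives a polynomial $\pi$ of degree at most $j$ that is negative on $(-\infty,0)$ and satisfies $\pi\epsilon\xi\ge0$. Choose $z_0\in J$ larger than $0,z_1,\dots,z_j$ with $\epsilon E(z_0)>0$, and expand
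\[
\frac{\pi(t)}{\prod_{i=0}^j(1+tz_i)}=\sum_{i=0}^j\frac{\lambda_i}{1+tz_i},
\qquad\lambda_0=\frac{\pi(-1/z_0)}{\prod_{i=1}^j(1-z_i/z_0)}<0.
\]
(If some $z_i$ is zero, its term is a constant.) Multiply by $\epsilon\xi$ and integrate. The left side is nonnegative, while the right side is $\lambda_0\epsilon E(z_0)<0$. This proves the claim.

For each $l$ choose an index $i_l$ such that $x_{i_l}\le t_l<b_{i_l}$ if $\xi(t_l)>0$, and $b_{i_l}\le t_l<x_{i_l}$ if $\xi(t_l)<0$. Then $b_{i_l}-x_{i_l}$ has sign $\epsilon(-1)^l$. Since both lists are sorted, $x_{i_0}\le\dots\le x_{i_j}$.

If two consecutive terms of this sequence are equal, move those two coordinates toward their targets at unit speed. They move in opposite directions, so $h_{x,v}=0$ and we are done. Otherwise define $v$, supported on $\{i_0,\dots,i_j\}$, by the partial fraction expansion
\[
\epsilon\,\frac{\prod_{i=1}^j(z-z_i)}{\prod_{l=0}^j(1+x_{i_l}z)}=\sum_{l=0}^j\frac{v_{i_l}}{1+x_{i_l}z}.
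\]
At $z=-1/x_{i_l}$, the product in the numerator has sign $(-1)^j$, and the other factors of the denominator have product of sign $(-1)^{j-l}$. So $v_{i_l}$ has sign $\epsilon(-1)^l$, as required. The left side is $h_{x,v}(z)/z$, and its product with $E$ is nonnegative on $J$.
\end{proof}

The next lemma turns a local bound into a global one. It allows a fixed, possibly empty, list $x^0$ of additional coordinates in $(0,1/m]$.

\begin{lemma}\label{lem:path}
Let $0<\beta\le1/m$ and $A,B,\sigma\ge0$. Suppose that
\[
\cI_{(x^0,x)}(h_{x,v})\le A\int_J|h_{x,v}|+B\sum_i|v_i|x_i^K
\]
for all $v$ and all $x\in(0,\beta]^N$ with $s(x)\ge\sigma$. Then for all $a,b\in[0,\beta]^N$ with $s(a),s(b)\ge2\sigma$,
\[
d_H(\mu_{(x^0,a)},\mu_{(x^0,b)})\le A\int_J\Big|\log\frac{P_a}{P_b}\Big|+B\sum_i(a_i^{K+1}+b_i^{K+1}).
\]
\end{lemma}
\begin{proof}
Since $d_H$ is weakly lower semicontinuous, we may assume that all $a_i,b_i\ge\alpha>0$. Then $s(b)>\sigma$. On the compact set $\Omega=\{x\in[\alpha,\beta]^N:s(x)\ge\sigma\}$ define
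\[
D(x)=\int_J\Big|\log\frac{P_b}{P_x}\Big|,\qquad M(x)=\frac1{K+1}\min_\pi\sum_i|x_i^{K+1}-b_{\pi(i)}^{K+1}|,
\]
where $\pi$ ranges over permutations. For $\varepsilon>0$, let $x$ maximize the continuous symmetric function
\[
\Psi(x)=d_H(\mu_{(x^0,x)},\mu_{(x^0,b)})-AD(x)-(B+\varepsilon)M(x).
\]
Sort $x$ and $b$, and suppose that they differ. Take $v$ from Lemma~\ref{lem:direction}. Dividing the inequality of that lemma by $z^2$ and letting $z\downarrow0$ gives $(\sum_iv_i)(s(b)-s(x))\ge0$. In particular $\sum_iv_i\ge0$ if $s(x)=\sigma$. Hence $x+tv\in\Omega$ for small $t>0$.

We now compare values at $x$ and $x+tv$, up to errors $o(t)$. By the sign condition and dominated convergence, $D$ decreases by $t\int_J|h_{x,v}|$. Since the sorted matching is optimal at $x$, $M$ decreases by at least $t\sum_i|v_i|x_i^K$. By Lemma~\ref{lem:derivative} and the hypothesis, the Hellinger term decreases by at most $t(A\int_J|h_{x,v}|+B\sum_i|v_i|x_i^K)$. So $\Psi$ increases by at least $\varepsilon t\sum_i|v_i|x_i^K$, a contradiction.

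Thus $\Psi(a)\le\Psi(b)=0$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Bounded Depth}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $N=r$, $\beta=1/m$, $\sigma=m/(2\rho^2)$ and $J=[1-m,\rho]$, with $x^0$ empty. The definition of $\rho$ gives $s(a),s(b)\ge2\sigma$.

If $s(x)\ge\sigma$, then $n=1/\max_ix_i$ satisfies $\sqrt{mn}\le\sqrt{2r}\,\rho$. The function $P_xh_{x,v}$ is a polynomial of degree at most $r$, and $1\le P_x\le2^r$ on $[0,\sqrt{mn}]$. By \eqref{eq:contract}, Proposition~\ref{prop:norm} and Lemma~\ref{lem:poly},
\[
\cI_x(h_{x,v})\lesssim\int_{1-m}^{\sqrt{mn}}|h_{x,v}|\lesssim\int_J|h_{x,v}|.
\]
Lemma~\ref{lem:path} with $B=0$ gives $d_H(\mu_a,\mu_b)\lesssim\Delta$.
\end{proof}

\subsection{Arbitrary Depth}

Inequality \eqref{eq:contract} uses the smoothness of only one factor. For polynomial $h$ we can use all of them. The following is proved in Appendix~\ref{app:deep}.

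\begin{proposition}\label{prop:deep}
Let $x\in(0,1/m]^N$ and $\eta_x=\sqrt{m/s(x)}$. For every $k\ge1$, we have $\cI_x(z^k)\le C_k\,\eta_x(m+\eta_x)^k$, where $C_k$ depends only on $k$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:deep}(a)]
Here $m=p$. Take $x^0=(1/q)$, so that the moving coordinates are the reciprocals of the inner dimensions. Put $\beta=1/(2p)$, $\sigma=\frac12\min\{s_1,s_1'\}$, $\ell=p+\eta$ and $J=[0,\ell]$. Note that $\eta\le\ell\le2\sqrt{pq}$. Expand
\begin{equation}\label{eq:taylor}
h_{x,v}(z)=\sum_{k=1}^Kt_kz^k+(-1)^K\sum_iv_ix_i^K\frac{z^{K+1}}{1+x_iz}.
\end{equation}
If $s(x)\ge\sigma$, then $\eta_{(x^0,x)}\le\sqrt2\eta$. Apply Proposition~\ref{prop:deep} to the monomials in \eqref{eq:taylor}. Apply \eqref{eq:contract} and Proposition~\ref{prop:norm} to each remaining term separately, using $n\le q$ and $1+x_iz\ge1/2$ for $z\ge1-p$. This gives
\[
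\cI_{(x^0,x)}(h_{x,v})\lesssim\eta\sum_{k=1}^K|t_k|\ell^k+(pq)^{K/2+1}\sum_i|v_i|x_i^K .
\]
By Lemma~\ref{lem:poly} and \eqref{eq:taylor},
\[
\sum_{k=1}^K|t_k|\ell^k\lesssim\frac1\ell\int_J|h_{x,v}|+\ell^{K+1}\sum_i|v_i|x_i^K.
\]
So Lemma~\ref{lem:path} applies with $A=C\eta/\ell$ and $B=C(pq)^{K/2+1}$. Finally, for $z\ge0$,
\begin{equation}\label{eq:FK}
|F(z)-F_K(z)|\le z^{K+1}(s_{K+1}+s_{K+1}'),\qquad F_K(z)=\sum_{k=1}^K\frac{(-1)^{k-1}}k(s_k-s_k')z^k .
\end{equation}
Hence $d_H(\mu_a,\mu_b)\lesssim\frac\eta\ell\int_J|F|+R_K\lesssim\Delta_K+R_K$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

In this section $d_{TV}$ and $d_H$ refer to the pair $\mu_a,\mu_b$. Put
\[
\delta=\sqrt{d_{TV}\,d_H}\ \ge\ d_{TV}.
\]
We have shown that $d_H\lesssim\min\{1,\Delta\}$. For Theorem~\ref{thm:main}(b) it therefore suffices to prove $\delta\gtrsim\min\{1,\Delta\}$. Likewise, for Theorem~\ref{thm:deep}(b) it suffices to prove $\delta\gtrsim\min\{1,\Delta_K\}$. In both cases we may assume that $\delta$ is smaller than a suitable constant.

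\subsection{The Test Statistics}

\begin{lemma}\label{lem:test}
Let $\phi$ be a statistic. The following hold with an absolute constant $C$.
\begin{enumerate}[(a)]
\item If $\phi>0$ and $(\E\phi^4)^{1/4}\le M\E\phi$ under both laws, then $\min\{1,|\log(\E_a\phi/\E_b\phi)|\}\le CM\delta$.
\item If $\E(\phi-\E\phi)^4\le M^4$ under both laws, then $\min\{1,|\E_a\phi-\E_b\phi|/M\}\le C\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f,g$ be the two densities. Two applications of Cauchy--Schwarz give
\[
|\E_a\phi-\E_b\phi|^2\le2d_{TV}\int\phi^2|f-g|\le2d_{TV}\,d_H\Big(2\int\phi^4(f+g)\Big)^{1/2}.
\]
In case (a), it follows that $|\E_a\phi-\E_b\phi|\le CM\delta\max\{\E_a\phi,\E_b\phi\}$. In case (b), apply the inequality to $\phi-\E_a\phi$. The difference $D$ of the means then satisfies $|D|\le C\delta(M+|D|)$.
\end{proof}

\begin{lemma}\label{lem:scale}
With an absolute constant, $d_{TV}\ge1-C(s(b)/s(a))^{1/3}$. In particular $s(a)\asymp s(b)$ if $d_{TV}\le1/2$.
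\end{lemma}
\begin{proof}
By Lemma~\ref{lem:reduce}(b), under $\mu_x$ the variable $\log Y_0$ is log-concave with variance $\sum_i\psi'(1/(2x_i))\asymp s(x)$. Its density is therefore at most $C/\sqrt{s(x)}$. The interval of radius $\lambda\sqrt{s(b)}$ about its $\mu_b$-mean has probability at least $1-C/\lambda^2$ under $\mu_b$, and at most $C\lambda\sqrt{s(b)/s(a)}$ under $\mu_a$. Take $\lambda=(s(a)/s(b))^{1/6}$.
\end{proof}

The next estimate is proved in Appendix~\ref{app:moment}.

\begin{proposition}\label{prop:moment}
Let $k\ge1$, $x\neq0$ and $\theta=k\big(s(x)+\sqrt{s(x)/m}\big)$. There are absolute constants $c,C>0$ such that $\theta\le c$ implies $\E_xZ_{(k)}^4\le(1+C\theta)(\E_xZ_{(k)})^4$.
\end{proposition}

\begin{lemma}\label{lem:row}
Let $K,L\ge1$, and suppose that $s\le s(a),s(b)\le Ls$ and $ms\le L$. There is an integer $k_0\ge K+1$ with $k_0\asymp\sqrt{m/s}$ such that
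\[
\min\Big\{1,\Big|\sum_{j=0}^{k-1}F(2j)\Big|\Big\}\lesssim\delta\qquad\text{for all }k\le k_0 .
\]
The constants depend only on $K$ and $L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:zonal}(a), the sum equals $\log(\E_aZ_{(k)}/\E_bZ_{(k)})$. Take $k_0=\max\{K+1,\lfloor c_L\sqrt{m/s}\rfloor\}$ with $c_L$ small. We check the hypothesis of Lemma~\ref{lem:test}(a). For $k\le c_L\sqrt{m/s}$ it follows from Proposition~\ref{prop:moment}. For $k\le K+1$ and $x\in\{a,b\}$, we have $\E_xZ_{(k)}\ge1$, and Jensen's inequality gives
\[
\E_xZ_{(k)}^4\le\E_xZ_{(4k)}\le e^{16k^2s(x)}\lesssim1.\qedhere
\]
\end{proof}

We shall combine this lemma with a simple observation. If a finite sequence changes sign at most $K$ times, then the sum of its absolute values is at most $2K+2$ times the largest absolute value of its partial sums.

\subsection{Bounded Depth}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
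Assume that $\delta$ is small in terms of $r$. We show that $\Delta\lesssim\delta$.

\emph{Step 1: the positive axis.}
We have $1/n(\bd)\le s(a)\le r/n(\bd)$, and similarly for $b$. By Lemma~\ref{lem:scale}, $s(a)\asymp s(b)\asymp m/\rho^2\le1/\rho\le1/m$. So Lemma~\ref{lem:row} applies with $K=r$ and $k_0\asymp\rho$. The function $F$ has the sign of $P_a-P_b$, so it changes sign at most $r$ times. Hence $\sum_{j<k_0}|F(2j)|\lesssim\delta$.

On $[0,C\rho]$ we have $P_a\asymp P_b\asymp1$, and so $|F|\asymp|P_a-P_b|$. Lemma~\ref{lem:poly} gives
\[
\max_{|z|\le\rho}|P_a-P_b|\lesssim\frac\delta\rho,\qquad\int_0^\rho|F|\lesssim\delta .
\]
If $m\le r$, then $P_a\asymp P_b\asymp1$ on $[1-m,0]$ as well, and the proof is complete. Assume now that $m\ge r+1$.

\emph{Step 2: one scale of the negative axis.}
For $x\in\{a,b\}$ put $U_x(y)=P_x(y-m)$. This polynomial has degree at most $r$, is positive on $(0,\infty)$, and has all its zeros at nonpositive integers. Let $f(y)=F(y-m)=\log(U_a(y)/U_b(y))$. We must show that $\int_1^m|f|\lesssim\delta$.

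Fix an integer $M$ with $1\le M\le m/(r+1)$. For a set $Q$ of integers in $[M,(r+1)M]$, let $\phi=\prod_{y\in Q}Y_{m-y}$. Each chi-square factor of $Y_{m-y}$ has at least $y$ degrees of freedom, and $\E(\chi_\nu^2)^4\le\nu^4e^{12/\nu}$. So Lemma~\ref{lem:reduce}(b) gives
\[
\E_x\phi=\prod_{y\in Q}U_x(y),\qquad\frac{\E_x\phi^4}{(\E_x\phi)^4}\le\exp\Big(12r\sum_{y\in Q}\frac1y\Big)\lesssim1.
\]
Apply Lemma~\ref{lem:test}(a) to the set where $f>0$ and to the set where $f<0$. This yields $\sum_{y=M}^{(r+1)M}|f(y)|\lesssim\delta$. At these points $|U_a-U_b|\lesssim|f|\,U_b(M)$. By Lemma~\ref{lem:poly}, $|U_a-U_b|\lesssim\delta U_b(M)/M$ on the complex disc $|y|\le2(r+1)M$. Choosing $M=\max\{1,\lfloor|y|/(r+1)\rfloor\}$, we obtain
\begin{equation}\label{eq:disc}
|U_a(y)-U_b(y)|\lesssim\frac\delta{|y|}\,U_b(|y|)\qquad(y\in\mathbb C,\ 1\le|y|\le m).
\end{equation}
In particular $|f(y)|\lesssim\delta/y$ on $[1,m]$.

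\emph{Step 3: summing the scales.}
For each zero $-\nu$ of $U_b$, remove the interval $(\nu/2,2\nu)$ from $[1,m]$. The removed set contributes $O(\delta)$ to $\int_1^m|f|$. At most $r+1$ intervals remain; let $[\alpha,\beta]$ be one of them.

On the annulus $\alpha\le|y|\le\beta$, each zero satisfies $|y+\nu|\ge(|y|+\nu)/3$, so $|U_b(y)|\ge3^{-r}U_b(|y|)$. By \eqref{eq:disc}, $|U_a/U_b-1|\lesssim\delta/|y|$ there. Hence $f$ extends analytically to the annulus, and $|yf(y)|\lesssim\delta$.

Write $yf(y)=\sum_{j\in\mathbb Z}f_jy^j$. Integration by parts on a circle in the annulus gives
\[
f_0=\frac1{2\pi i}\oint f\,dy=-\frac1{2\pi i}\oint y\Big(\frac{U_a'}{U_a}-\frac{U_b'}{U_b}\Big)dy .
\]
This is a signed sum of zeros of $U_a$ and $U_b$, so it is an integer. Since $|f_0|\le C\delta<1$, it vanishes. For $j\geq1$, Cauchy's estimates give $|f_j|\lesssim\delta\beta^{-j}$ and $|f_{-j}|\lesssim\delta\alpha^j$. Therefore
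\[
|yf(y)|\lesssim\delta\Big(\frac\alpha y+\frac y\beta\Big)
\]
for $2\alpha\le y\le\beta/2$. The same bound holds on the rest of $[\alpha,\beta]$, because $|yf|\lesssim\delta$. Dividing by $y$ and integrating gives $\int_\alpha^\beta|f|\lesssim\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Here $m=p$ and $\rho=\sqrt{pq}$. On $[1-p,\rho]$, all the numbers $1+z/d_i$ and $1+z/d_i'$ lie in $[1/2,2]$. By Lemma~\ref{lem:poly}, $\Delta\asymp\rho\sum_{k<r}|e_k-e_k'|$, where $e_k$ and $e_k'$ are the elementary symmetric functions of the numbers $\rho/d_i$ and $\rho/d_i'$. These numbers lie in $[0,1]$. Newton's identities and their inverses are polynomial maps, so they are Lipschitz on bounded sets. Thus $\sum_{k<r}|e_k-e_k'|\asymp\sum_{k<r}\rho^k|s_k-s_k'|$.
\end{proof}

\subsection{Arbitrary Depth}

\begin{proof}[Proof of Theorem~\ref{thm:deep}(b)]
By Lemma~\ref{lem:scale} we may assume that $s(a)\asymp s(b)\asymp s$.

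Suppose first that $ps\le4K+4$, so that $p\lesssim\eta$. Apply Lemma~\ref{lem:row}, with $k_0\asymp\eta$. The polynomial $F_K$ of \eqref{eq:FK} changes sign at most $K$ times. By Lemma~\ref{lem:poly}, some $k\le k_0$ therefore satisfies $|\sum_{j<k}F_K(2j)|\gtrsim\Delta_K$. Replacing $F_K$ by $F$ changes this sum by $O(R_K)$. If $C_K$ is large, we conclude that $\delta\gtrsim\min\{1,\Delta_K\}$.

Now suppose that $ps>4K+4$. Then $\eta\le p$, and $p\ge2K+2$ under either hypothesis. For a set $Q$ of integers in $[0,p/2)$, let $\phi=\sum_{j\in Q}\log Y_j$. Under both laws $\phi$ is log-concave with variance $O(ps)$. So Lemma~\ref{lem:test}(b) applies with $M=C\sqrt{ps}$.

For $0<t\le1/(2p)$ and $0\le j<p/2$, the asymptotic series of $\psi$ gives, with numerical coefficients $\beta_l$,
\begin{align*}
\E\log(t\chi^2_{1/t-j})&=\log(1-jt)+\sum_{l=1}^K\frac{\beta_lt^l}{(1-jt)^l}+O(t^{K+1})\\
&=-\sum_{k=1}^K\frac{\pi_k(j)}k\,t^k+O\big((pt)^{K+1}\big).
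\end{align*}
Here $\pi_k$ is a monic polynomial of degree $k$ that depends only on $k$. The common coordinate $1/q$ cancels in the difference of the means, so
\[
\E_b\log Y_j-\E_a\log Y_j=T(j)+O\big(p^{K+1}(s_{K+1}+s_{K+1}')\big),\qquad T=\sum_{k=1}^K\frac{s_k-s_k'}k\,\pi_k .
\]
The change of basis from monomials to the $\pi_k$ is triangular. Lemma~\ref{lem:poly} therefore gives $\sum_{j<p/2}|T(j)|\gtrsim p\sum_kp^k|s_k-s_k'|$. Let $Q$ be the set where $T>0$ or the set where $T<0$, whichever carries at least half of this sum. Since $p/\sqrt{ps}=\eta$, we get $|\E_a\phi-\E_b\phi|/M\ge c\Delta_K-CR_K$. Again $\delta\gtrsim\min\{1,\Delta_K\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
If some $d_i<p$, then the distance is $1$ and $\tau\ge1$. Otherwise $m=p$, $s(b)=1/q$ and $s(a)=1/q+s_1$.

If $\tau\le1/2$, then all $d_i\ge2p$, $\Delta_1\le2\tau$ and $R_1\le\tau^2$. The proof of Theorem~\ref{thm:deep}(a) thus gives $d_H\lesssim\min\{1,\tau\}$ for every $\tau$.

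For the lower bound, Lemma~\ref{lem:scale} lets us assume that $qs_1\lesssim1$. Apply Lemma~\ref{lem:row} with $K=1$ and $s=1/q$. For $j<k_0\asymp\sqrt{pq}$ we have $j/d_i\lesssim1$, so $F(2j)\gtrsim js_1$. Summing gives $\delta\gtrsim\min\{1,\tau\}$, and hence $d_{TV}\gtrsim\min\{1,\tau\}$.

For the last assertion let $\tau$ be large. If $qs_1\ge\tau^{1/4}$, use Lemma~\ref{lem:scale}. Otherwise $q\ge p\ge\tau^{3/4}$, so $s_1\le\tau^{-1/2}$. Take $k=\lceil3/\sqrt{s_1}\rceil\le4\sqrt{pq/\tau}$. Since $s(a)\le2\tau^{1/4}/q$, Proposition~\ref{prop:moment} applies to both laws with $\theta=O(\tau^{-1/4})$. By Chebyshev's inequality, $Z_{(k)}/\E Z_{(k)}\in[1/2,3/2]$ with probability $1-O(\tau^{-1/4})$ under each law. On the other hand $2ks_1\le1$, so
\[
\log\frac{\E_aZ_{(k)}}{\E_bZ_{(k)}}\ge\frac{k(k-1)s_1}2\ge3.
\]
The two ranges of $Z_{(k)}$ are therefore disjoint.
\end{proof}

\appendix
\section{Omitted Calculations in Section~\ref{sec:upper}}

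\subsection{Proof of Proposition~\ref{prop:norm}}\label{app:norm}

Let $t>m-1$. Differentiating $\E Z_\kappa(W)=[t]_\kappa$ in the degrees of freedom shows that, for $n=t$ and $h=1/(z+t)$, the function $S_h$ is $\frac12\log\det X$ minus its mean. Computing its variance by Bartlett's decomposition, we get from Lemma~\ref{lem:score}
\[
V(t):=\sum_{\kappa\neq\emptyset}\frac{w_\kappa\gamma_\kappa^2}{[t]_\kappa}=\frac14\sum_{j=0}^{m-1}\psi'\Big(\frac{t-j}2\Big).
\]
The series converges locally uniformly on $\operatorname{Re}t>m-1$, so it may be differentiated termwise. With $\nu=t-m+1\ge1$, it follows that
\begin{equation}\label{eq:V}
V(t)\le C\log(1+m/\nu),\qquad V^{(2l)}(t)\le C_l\,\nu^{-2l}\quad(l\ge1).
\end{equation}

\subparagraph*{Step 1: the case $n\ge2m$.}
Let $h=z^k/P_x$ with $0\le k\le r$. We claim that $\norm h_{(n)}^2\lesssim(mn)^{k+1}$. Note that $|P_x(z)|\ge8^{-r}$ when $\operatorname{Re}z\ge-7n/8$.

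If $|\kappa|\le k+1$, then $\gamma_\kappa$ and $h[\kappa]$ are $O(1)$, and $w_\kappa[n]_\kappa\lesssim(mn)^{|\kappa|}$. These terms of \eqref{eq:norm} satisfy the claimed bound.

If $|\kappa|\ge k+2$, write $h[\kappa]=\frac1{2\pi i}\oint h(z)\prod_\square(z-\cb)^{-1}dz$. The integrand is $O(|z|^{-2})$, so we may move the contour to the line $z=-7n/8+iy$. There $|z-\cb|\ge7n/8+\cb$ for every box. At least $k+2$ boxes have $|\cb|\le2k+2$, and for these $|z-\cb|\gtrsim(7n/8+\cb)(1+|y|/n)$. Hence
\[
|h[\kappa]|\lesssim\frac{n^k}{[7n/8]_\kappa}\int_\R\frac{dy}{(1+|y|/n)^2}\lesssim\frac{n^{k+1}}{[7n/8]_\kappa}.
\]
By the arithmetic--geometric mean inequality, $[7n/8]_\kappa^2\ge[n]_\kappa[3n/4]_\kappa$. Also $[3m/2]_\kappa/[3n/4]_\kappa\lesssim(m/n)^{k+1}$, because every factor is at most $1$ and at least $k+1$ factors are $O(m/n)$. So these terms of \eqref{eq:norm} sum to at most
\[
Cn^{2k+2}(m/n)^{k+1}V(3m/2)\lesssim(mn)^{k+1}.
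\]
This proves the claim. Since $P_x\le2^r$ on $[0,\sqrt{mn}]$, Lemma~\ref{lem:poly} now gives
\begin{equation}\label{eq:far}
\norm{T/P_x}_{(n)}\lesssim\sum_k|T_k|(mn)^{(k+1)/2}\lesssim\int_0^{\sqrt{mn}}|T/P_x| .
\end{equation}

\subparagraph*{Step 2: poles of size $O(m)$.}
Use the variable $y=z+m-1$. Let $\Pi(y)=\prod_{i=1}^l(y+\nu_i)$, where $l\le r$ and $n-m+1\le\nu_1\le\dots\le\nu_l\le2^{r+1}m$. We show that every $h=T/\Pi$ with $\deg T<l$ satisfies
\begin{equation}\label{eq:near}
\norm h_{(n)}\lesssim\int_0^m|h|\,dy .
\end{equation}

First let $h=(y+\nu)^{-j-1}=(z+t)^{-j-1}$, with $0\le j<r$ and $\nu$ in the same range. Put $f(t)=1/[t]_\kappa$, so that $|h[\kappa]|=|f^{(j)}(t)|/j!$. The function $f$ is the Laplace transform of a positive measure, so $(f^{(j)})^2\le ff^{(2j)}$. Moreover $[n]_\kappa f(t)\le1$, because $t\ge n$. Thus $\norm h_{(n)}^2\le V^{(2j)}(t)$. Since $\nu\lesssim m$, \eqref{eq:V} gives \eqref{eq:near} for this $h$.

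Next, for a nonempty set $Q$ of indices,
\[
\prod_{i\in Q}(y+\nu_i)^{-1}=\E\Big(y+\sum_{i\in Q}\theta_i\nu_i\Big)^{-|Q|},
\]
where $\theta$ is uniform on the simplex. All these functions are positive, so Minkowski's inequality gives \eqref{eq:near} for the left side.

Now put $u_i=\nu_i/(y+\nu_i)\in(0,1]$. For $0\le j<l$, the function $y^j/\Pi$ is a multiple of $h_j=\prod_{i\le j}(1-u_i)\prod_{i>j}u_i$. Expanding the first product and using the previous case, we get
\[
\norm{h_j}_{(n)}\lesssim\int_0^m\prod_{i>j}u_i\,dy\lesssim\int_0^mh_j\,dy.
\]
To see the second inequality for $j\ge1$, let $y_0=\min\{\nu_j,m\}$. On $[0,y_0]$ we have $\prod_{i>j}u_i\asymp1$, so discarding $[0,y_0/2]$ changes the first integral by a bounded factor. On $[y_0/2,m]$ we have $1-u_i\gtrsim1$ for all $i\le j$.

Finally, write $T=\sum_jT_jy^j$. On any interval $[t,2t]$ with $t>0$, $\Pi$ varies by a factor of at most $2^r$. Lemma~\ref{lem:poly} gives $\sum_j|T_j|\int_t^{2t}y^j/\Pi\lesssim\int_t^{2t}|T|/\Pi$. Summing over $t=m/2,m/4,\dots$ proves \eqref{eq:near}.

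\subparagraph*{Step 3: the case $m\le n<2m$.}
By the pigeonhole principle there is $L\in\{2m,4m,\dots,2^{r+1}m\}$ such that no $1/x_i$ lies in $(L,2L)$. Write $P_x=P_1P_2$, where $P_1$ collects the $l$ factors with $1/x_i\le L$. Decompose
\[
h=T_1/P_1+T_2/P_2,\qquad\deg T_1<l,\quad\deg T_2\le r-l .
\]
In the variable $z/L$, the parameters $Lx_i$ of $P_1$ lie in $[1,2^{r+1}]$, and those of $P_2$ lie in $[0,1/2]$. For all such parameters $P_1$ and $P_2$ are coprime, so the linear map $(T_1,T_2)\mapsto T_1P_2+T_2P_1$ is invertible. By compactness its inverse is uniformly bounded. Since $P_2\ge2^{-r}$ on $[-m,\infty)$ and $P_x\le2^r$ on $[0,m]$, Lemma~\ref{lem:poly} gives
\[
\int_{1-m}^{2m}|T_2/P_2|\,dz\lesssim\int_0^m|h|\,dz .
\]
By \eqref{eq:far}, $\norm{T_2/P_2}_{(n)}\le\norm{T_2/P_2}_{(2m)}\lesssim\int_0^m|h|\,dz$. By \eqref{eq:near},
\[
\norm{T_1/P_1}_{(n)}\lesssim\int_{1-m}^1|h-T_2/P_2|\,dz\lesssim\int_{1-m}^m|h|\,dz.
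\]
Adding the two bounds completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:deep}}\label{app:deep}

Constants here depend only on $k$. Write $s=s(x)$ and $\eta=\eta_x$.

\subparagraph*{Step 1: Casimir operators.}
Let $E_{ij}$ be the matrix units. For smooth $\phi$ on $GL_m(\R)$ define
\[
\mathcal C_j\phi(g)=\sum_{i_1,\dots,i_j}\partial_{t_1}\cdots\partial_{t_j}\,\phi\big(e^{t_1E_{i_1i_2}}e^{t_2E_{i_2i_3}}\cdots e^{t_jE_{i_ji_1}}g\big)\Big|_{t=0}.
\]
These are the Gelfand invariants, and they commute with left and right translations. The function $Z_\kappa(gg^T)$ is a matrix coefficient of the irreducible representation of highest weight $2\kappa$ \cite[Chapter VII]{Macdonald}. It is therefore an eigenfunction of $\mathcal C_j$. The eigenvalues $\chi_j$ are given by the Perelomov--Popov formula \cite{PP} (see also \cite{JLM}):
\[
1-\frac mu-\sum_{j\ge1}\frac{\chi_j}{u^{j+1}}=\prod_{i=1}^m\Big(1-\frac1{u-2\kappa_i-m+i}\Big).
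\]
Divide by the same formula for the empty partition, put $u=y+m$, and add the boxes of $\kappa$ one at a time. This gives
\[
1-\frac1y\sum_{j\ge1}\frac{\chi_j}{(y+m)^j}=\prod_{\square\in\kappa}\Big(1-\frac2{(y-\cb)(y-\cb-1)}\Big).
\]
Take logarithms and compare coefficients of $y^{-k-2}$. On the right we get $-2(k+1)\sum_\square\cb^k$ plus a fixed combination of lower power sums of the contents. By induction on $k$, the sum $\sum_\square\cb^k$ is a linear combination, with coefficients depending only on $k$, of monomials
\begin{equation}\label{eq:monomial}
m^e\chi_{j_1}\cdots\chi_{j_l},\qquad l\ge1,\quad e+j_1+\dots+j_l\le k+1.
\end{equation}
Let $\mathcal D$ be the operator obtained from this combination by replacing each $\chi_j$ with $\mathcal C_j$.

\subparagraph*{Step 2: integration by parts.}
Let $g_1,\dots,g_N$ be independent, where $g_i$ has density proportional to $|\det g_i|^{1/x_i}e^{-\tr(g_ig_i^T)/(2x_i)}$ with respect to Haar measure. Then $W_i=g_ig_i^T$ has law $\omega_{x_i}$. Put $g=g_1\cdots g_N$ and $g_{<i}=g_1\cdots g_{i-1}$, so that $gg^T\sim\mu_x$.

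Call a centered random variable $S$ a \emph{weight} for an operator $\mathcal C$ if $\E\,\mathcal C\phi(g)=\E\,\phi(g)S$ for all smooth compactly supported $\phi$. Our operators commute with translations, so a weight for a block of consecutive factors is also a weight for the whole product. Averages of weights are weights. A product of weights taken from disjoint blocks is a weight for the product of the operators.

For a single factor, integration by parts gives a weight for $\mathcal D$ that is an invariant polynomial in $W_i$, and the identity extends to polynomial $\phi$. This weight satisfies \eqref{eq:score} with $h=z^k$, so it equals $S_{z^k}(W_i)$. All weights for $\mathcal D$ have the same conditional expectation given $g$. Hence $\cI_x(z^k)\le(\E S^2)^{1/2}$ for every weight $S$ for $\mathcal D$.

We next construct weights for $\mathcal C_j$. For a fixed matrix $M$, the formula for the density gives
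\[
\E\,\partial_t\phi(e^{tM}g_i)\big|_{t=0}=x_i^{-1}\,\E\,\phi(g_i)\tr(M(W_i-I)).
\]
Since $e^{tM}g_{<i}=g_{<i}\exp(tg_{<i}^{-1}Mg_{<i})$, a derivative on the left of $g$ can be integrated by parts in any factor $g_i$. Average over $i$ in a block $Q$ with probabilities $x_i/s_Q$, where $s_Q=\sum_{i\in Q}x_i$. The result is the multiplier $\tr(MJ_Q)$, where
\[
J_Q=\frac1{s_Q}\sum_{i\in Q}g_{<i}(W_i-I)g_{<i}^{-1}.
\]
This identity holds conditionally on the factors preceding $Q$. Given successive blocks $Q_1,\dots,Q_j$, we may therefore remove $\partial_{t_j}$ in $Q_1$, then $\partial_{t_{j-1}}$ in $Q_2$, and so on. No earlier multiplier is differentiated. Summing over the indices shows that $\tr(J_{Q_1}\cdots J_{Q_j})$ is a weight for $\mathcal C_j$.

\subparagraph*{Step 3: the case $ms\le2$.}
Here $m\le\sqrt2\eta$, and we seek a weight for $\mathcal D$ of norm $O(\eta^{k+1})$. Let $C_0$ be large in terms of $k$. If some $x_i\ge s/C_0$, then $S_{z^k}(W_i)$ is such a weight, by Proposition~\ref{prop:norm}. Otherwise all $x_i<s/C_0\le2/(C_0m)$, and we can choose $k+1$ successive blocks with $s_Q\ge s/(2k+2)$.

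Let $2\le u\le100k$. For $C_0$ large,
\begin{equation}\label{eq:op}
\big(\E\|W_i^{\pm1}-I\|_{op}^u\big)^{1/u}\lesssim\sqrt{mx_i}.
\end{equation}
For integer $n=1/x_i$, this follows from the standard bounds on the extreme singular values of a Gaussian matrix \cite{Vershynin} and on the norm of its pseudoinverse \cite{HMT}. For real $n$, the additivity of Wishart laws places $nW_i$, in the semidefinite order, between Wishart matrices with $\lfloor n\rfloor-m$ and $\lceil n\rceil+m$ degrees of freedom. This gives the same bound.

Let $X_i=g_{<i}g_{<i}^T$. Then $X_{i+1}=g_{<i}W_ig_{<i}^T$ and $X_{i+1}^{-1}=g_{<i}^{-T}W_i^{-1}g_{<i}^{-1}$. Also $\E W_i=I$ and $\E W_i^{-1}=(1-(m+1)x_i)^{-1}I$. As in \cite{HNTW}, Lemma~\ref{lem:smooth} and \eqref{eq:op} give
\[
\|X_{i+1}^{\pm1}\|_u^2\le(1+Cmx_i)\|X_i^{\pm1}\|_u^2 .
\]
Since $ms\le2$, it follows that $\|g_{<i}^{\pm1}\|_u\lesssim1$.

The summands of $J_Q$ are martingale differences. For $2\le u\le30k$, Lemma~\ref{lem:smooth} and H\"older's inequality give
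\[
\norm{J_Q}_u^2\lesssim s_Q^{-2}\sum_{i\in Q}mx_i\lesssim\eta^2 .
\]
Let $j\le k+1$ and $M=J_{Q_1}\cdots J_{Q_{j-1}}$, so that $\norm M_6\lesssim\eta^{j-1}$. For a fixed matrix $B$ we have $\Var\tr(BW_i)\le2x_i\norm B_F^2$. By the orthogonality of martingale differences,
\[
\E\big(\tr(MJ_{Q_j})\big)^2\le\frac2{s_{Q_j}^2}\sum_{i\in Q_j}x_i\,\E\|g_{<i}^{-1}Mg_{<i}\|_F^2\lesssim\frac ms\norm M_6^2\lesssim\eta^{2j}.
\]
Thus any $j$ successive blocks, viewed as a product of their own, supply a weight for $\mathcal C_j$ of norm $O(\eta^j)$.

For a monomial \eqref{eq:monomial}, use disjoint groups of $j_1,\dots,j_l$ blocks. The resulting weights are independent. Their product, multiplied by $m^e$, has norm $O(m^e\eta^{j_1+\dots+j_l})$. This is $O(\eta^{k+1})$, because $1\le m\le\sqrt2\eta$.

\subparagraph*{Step 4: the case $ms>2$.}
Every $x_i$ is at most $1/m$, so there are at least $ms/4$ disjoint blocks with $1/m\le s_Q\le2/m$. By Step 3, each supplies a weight for $\mathcal D$ of norm $O(m^{k+1})$. These weights are independent and centered. Their average has norm $O(m^{k+1}/\sqrt{ms})=O(\eta m^k)$.\qed

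\section{Omitted Calculations in Section~\ref{sec:lower}}\label{app:moment}

We prove Proposition~\ref{prop:moment}. Put $s=s(x)$ and $N=\lfloor1/(2s)\rfloor$. If $\theta$ is small, then $N\ge8k$, $N\ge1/(4s)$ and $N+8k\le1/s$.

\subparagraph*{Step 1: reduction to one Gaussian matrix.}
By Lemma~\ref{lem:zonal}(d), $Z_{(k)}^4=\sum_\lambda p_\lambda Z_\lambda$, where $p_\lambda\ge0$ and each $\lambda$ has $4k$ boxes and at most four rows. With $R_\lambda(n)=[n]_\lambda/[n]_{(k)}^4$, Lemma~\ref{lem:zonal}(a) gives
\begin{equation}\label{eq:ratio}
\frac{\E_xZ_{(k)}^4}{(\E_xZ_{(k)})^4}=\sum_\lambda p_\lambda\prod_{i:\,x_i\neq0}R_\lambda(1/x_i).
\end{equation}
Let $v_\lambda=\sum_{i=1}^4(\lambda_i-k)^2$ and $f_n(l)=\sum_{j<l}\log(n+2j)$. The second differences of $f_n$ on $\{0,\dots,4k\}$ lie between $2/(n+8k)$ and $2/n$. Since $\sum_{i=1}^4(\lambda_i-k)=0$,
\[
\frac{v_\lambda}{n+8k}\le\sum_{i=1}^4f_n(\lambda_i)-4f_n(k)\le\frac{v_\lambda}n .
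\]
The middle expression would be $\log R_\lambda(n)$ if the row shifts $-(i-1)$ were omitted from the contents. These shifts only decrease the factors. For $n=N$ they multiply each of the $4k$ factors by at least $1-3/N$. Hence
\[
\prod_iR_\lambda(1/x_i)\le e^{sv_\lambda}\le(1-3/N)^{-4k}R_\lambda(N)\le e^{Cks}R_\lambda(N).
\]
So \eqref{eq:ratio} is at most $e^{Cks}$ times the corresponding ratio for $Z_{(k)}(GG^T)$, where $G$ is an $m\times N$ standard Gaussian matrix.

\subparagraph*{Step 2: one Gaussian matrix.}
Up to a constant factor, $Z_{(k)}(GG^T)$ is the average of $(u^TGv)^{2k}$ over unit vectors $u\in\R^m$ and $v\in\R^N$. The ratio therefore equals
\[
\E\prod_{l=1}^4\frac{\xi_l^{2k}}{(2k-1)!!},\qquad\xi_l=u_l^TGv_l,
\]
where the $u_l$ and $v_l$ are independent and uniform on their spheres. Given these vectors, the $\xi_l$ are standard Gaussians with correlations $\varrho_{ll'}=\langle u_l,u_{l'}\rangle\langle v_l,v_{l'}\rangle$.

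The coefficient of the monic Hermite polynomial $H_{2j}$ in $\xi^{2k}/(2k-1)!!$ is
\[
\frac{2^jk!}{(2j)!\,(k-j)!}\le\frac{(2k)^j}{(2j)!}.
\]
So the Hermite coefficients of this function are dominated by those of $e^{\sqrt{2k}\,\xi-k}$. By Wick's formula, the mean of a product of Hermite polynomials in the $\xi_l$ is a polynomial in the $\varrho_{ll'}$ with nonnegative coefficients. Comparing term by term, and then using H\"older's inequality, we bound the ratio by
\[
\E\exp\Big(2k\sum_{l<l'}|\varrho_{ll'}|\Big)\le\E\exp(12k|\varrho_{12}|)\le1+\frac{Ck}{\sqrt{mN}}.
\]
The last step holds because $\varrho_{12}$ is a product of two subgaussian variables of norms $O(m^{-1/2})$ and $O(N^{-1/2})$, and $k/\sqrt{mN}\le2\theta$ is small. Together with Step 1, this bounds \eqref{eq:ratio} by $1+C\theta$.\qed

\end{document}
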